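# A short proof, and a correction, of Baranov's classification of locally involution simple algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov classified direct limits of finite-dimensional involution simple algebras by six conditions on two supernatural numbers and two real parameters. We observe that these conditions say that two subgroups of $\mathbb Q$ and two real intervals agree up to scaling. In this form the classification has a short, self-contained proof with no estimates. Baranov's theorem also asserts that the same conditions classify the underlying algebras and their dimension groups. We prove this outside one explicit family, show that it is false in that family, and give the correct criterion there.

## 1. Introduction

### 1.1 The algebras

Let $F$ be an algebraically closed field of any characteristic. Involutions are $F$-linear. The involution simple algebra of *degree* $n$ and *type* $X$ is:

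- for $X=\mathbf O$, the algebra $M_n(F)$ with the transpose;
- for $X=\mathbf S$ and $n$ even, $M_n(F)$ with $M^*=\Omega^{-1}M^t\Omega$, where $\Omega$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$;
- for $X=\mathbf A$, $M_n(F)\oplus M_n(F)$ with $(M,N)^*=(N^t,M^t)$.

Write $M^{(l)}$ for $l$ copies of $M$. The *canonical embedding* of *signature* $(l,r,z)$ is $M\mapsto\operatorname{diag}(M^{(l)},0_z)$ in types $\mathbf O$ and $\mathbf S$, where $r=0$. In type $\mathbf A$ it is
$$(M,N)\mapsto\big(\operatorname{diag}(M^{(l)},N^{(r)},0_z),\ \operatorname{diag}(N^{(l)},M^{(r)},0_z)\big).$$

A *triple sequence* $T$ consists of signatures $(l_i,r_i,z_i)$, $i\ge1$, with $l_i\ge r_i$ and $l_i\geq 1$, together with degrees $n_{i+1}=(l_i+r_i)n_i+z_i$ tending to infinity. It defines a chain $A_2\subset A_3\subset\cdots$ of canonical embeddings of type $X$, with union $A=A(T,X)$. (The index $1$ is formal. Baranov takes $n_1=1$, and we allow any $n_1\geq1$.)

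Write $A(T)$ for $A$ without its involution. Let $\hat A=A$ if $A$ is unital, and $\hat A=A+F1$ otherwise. The *dimension group* $G(T)$ is the ordered group $K_0(\hat A)$ with its order unit $[1]$.

Put $s_i=l_i+r_i$ and $c_i=l_i-r_i$. Call $T$ *symmetric* if $c_i=0$ infinitely often. Otherwise, as in [B], we discard finitely many terms and assume that all $c_i>0$. The non-increasing sequences
$$\delta_i=\frac{s_1\cdots s_{i-1}}{n_i},\qquad \sigma_i=\frac{c_1\cdots c_{i-1}}{s_1\cdots s_{i-1}}$$
have limits $\delta$ and $\sigma$.

- The *density type* is *sparse* ($\delta=0$), *dense* (all $\delta_i>\delta>0$) or *pure* (some $\delta_i=\delta$).
- The *symmetry type* is *symmetric*, *weakly non-symmetric* (all $\sigma_i>\sigma=0$), *strongly non-symmetric* (all $\sigma_i>\sigma>0$) or *one-sided* (some $\sigma_i=\sigma>0$).

Let $\Pi_s=\prod s_i$ and, for non-symmetric $T$, $\Pi_c=\prod c_i$, as supernatural numbers. The equation $\Pi=q\Pi'$ means that $q\in\mathbb Q_{>0}$ and $v_p(\Pi)=v_p(q)+v_p(\Pi')$ for all primes $p$. Write $\Pi\sim\Pi'$ if such a $q$ exists. Primed symbols refer to a second sequence $T'$.

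### 1.2 Previous results

Baranov's main theorem [B, Theorem 4.1] asserts that each of
$$A(T,X)\cong A(T',X),\qquad A(T)\cong A(T'),\qquad G(T)\cong G(T')$$
is equivalent to the following list of conditions.

- **(A1)** The density types agree.
- **(A2)** $\Pi_s\sim\Pi_s'$.
- **(A3)** For dense or pure sequences, $\Pi_s=(\delta/\delta')\Pi_s'$.
- **(B1)** The symmetry types agree.
- **(B2)** For weakly or strongly non-symmetric sequences, $\Pi_c\sim\Pi_c'$.
- **(B3)** For strongly non-symmetric sequences, $\Pi_s=\alpha\Pi_s'$ and $\Pi_c=(\alpha\sigma/\sigma')\Pi_c'$ for some $\alpha$, with $\alpha=\delta/\delta'$ if the sequences are dense or pure.

Special cases for $C^*$-algebras are due to Glimm [Gl], Dixmier [D] and Fack–Maréchal [FM]. Bezushchak [Be] gave a new proof for limits of full matrix algebras without involution. Kochetov and Yasumura [KY] recently treated the related problem for unital limits of graded matrix algebras, by computing graded $K_0$ explicitly.

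The only treatment of the general statement that I know is Baranov's, which follows Baranov–Zhilinskii [BZ]. It proves necessity condition by condition, passing to the limit in inequalities along an intertwining diagram. It proves sufficiency by separate estimates for the different density and symmetry types.

### 1.3 What is new

Put $x_i=1/(s_1\cdots s_{i-1})$. Put $y_i=1/(c_1\cdots c_{i-1})$ if $X=\mathbf A$ and $T$ is not symmetric, and $y_i=0$ otherwise. In every case
$$x_i=s_ix_{i+1},\qquad y_i=c_iy_{i+1}.\tag{1}$$
Our invariant consists of four increasing unions:
$$H=\bigcup_i\mathbb Zx_i,\qquad K=\bigcup_i\mathbb Zy_i,\qquad I=\bigcup_i[0,n_ix_i],\qquad J=\bigcup_i[0,y_i/x_i].$$
We replace the six conditions by the requirement that, for some $\alpha,\beta\in\mathbb Q_{>0}$,
$$H'=\alpha H,\qquad K'=\beta K,\qquad I'=\alpha I,\qquad J'=(\beta/\alpha)J.\tag{$*$}$$

**Theorem 1.** *The algebras with involution $A(T,X)$ and $A(T',X)$ are isomorphic if and only if $(*)$ holds. Condition $(*)$ is equivalent to (A1)–(B3).*

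Call $T$ *exceptional* if $X=\mathbf A$, $T$ is sparse and strongly non-symmetric, $\Pi_s\sim\Pi_c$, and $\sigma^2\in\mathbb Q$.

**Theorem 2.** *If $T$ is not exceptional, then each of $A(T)\cong A(T')$ and $G(T)\cong G(T')$ is equivalent to $(*)$.*

The hypothesis cannot be dropped, because this part of Baranov's theorem is false as stated. The next theorem covers all the exceptional sequences.

**Theorem 3.** *Let $X=\mathbf A$, and let $T$ be sparse and strongly non-symmetric. Each of $A(T)\cong A(T')$ and $G(T)\cong G(T')$ holds if and only if $T'$ is also sparse and strongly non-symmetric, and some real matrix*
$$\begin{pmatrix}\lambda&\mu\sigma\\ \mu/\sigma'&\lambda\sigma/\sigma'\end{pmatrix},\qquad \lambda>|\mu|,\tag{2}$$
*maps $L=\{(x,y)\in H\times K: x\in2H\Leftrightarrow y\in2K\}$ onto $L'$. This can happen when (B3) fails.*

Baranov's conditions correspond to $\mu=0$.

The simplification comes from keeping the intervals $I,J$ rather than their endpoints. Membership in an increasing union is already a statement about all large indices, so sufficiency needs no estimates. Necessity reduces to the fact that a matrix commuting with $\operatorname{diag}(1,-1)$ is diagonal.

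Theorems 1 and 2 use nothing from [B] and no classification theorem. We need only that $K_0$ is a functor commuting with direct limits. The back-and-forth method is classical [Gl, E], and the use of $s_i,c_i$ and their common parity comes from [BZ, B]. Diagonalising the connecting matrices is familiar from product-type actions and gradings; compare [FM, KY]. For full matrix algebras, $(H,I)$ is essentially the invariant of [D, Be].

For completeness, Section 5 reproves Baranov's theorem on isomorphisms between different types. The Appendix determines which locally involution simple algebras have the form $A(T,X)$. Neither is needed for Theorems 1–3.

## 2. Proof of Theorem 1

### 2.1 Condition $(*)$ is Baranov's list

We have $H=\{x\in\mathbb Q: v_p(x)\ge-v_p(\Pi_s)\text{ for all }p\}$. So $H'=\alpha H$ means $\Pi_s=\alpha\Pi_s'$. The same applies to $K$ and $\Pi_c$ when $K\neq0$.

In the order in which the density types were listed, $I$ is $[0,\infty)$, $[0,1/\delta)$ or $[0,1/\delta]$. So $I'=\alpha I$ means that (A1) holds and that $\alpha=\delta/\delta'$ if $\delta>0$. This settles types $\mathbf O$ and $\mathbf S$, where $K=J=\{0\}$ and (B1)–(B3) are automatic.

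In type $\mathbf A$, in the order in which the symmetry types were listed, $J$ is $\{0\}$, $[0,\infty)$, $[0,1/\sigma)$ or $[0,1/\sigma]$. So $J'=(\beta/\alpha)J$ means that (B1) holds and that $\beta=\alpha\sigma/\sigma'$ if $\sigma>0$.

Thus $(*)$ is (A1)–(B3), together with the requirement for one-sided sequences that $\beta=\alpha\sigma/\sigma'$ be rational and $K'=\beta K$. That requirement is automatic, since then $\sigma,\sigma'\in\mathbb Q$, $K=H/\sigma$ and $K'=H'/\sigma'$.

### 2.2 Sufficiency

By a *permutation* we mean conjugation by a permutation matrix. In type $\mathbf A$ the same matrix is used in both summands, and in type $\mathbf S$ it permutes the $2\times2$ blocks. Permutations preserve the involution. Call an embedding *standard* if it is a canonical embedding followed by a permutation.

Two standard embeddings of an algebra with the same signature differ by a permutation. Sorting the diagonal blocks shows that a composite of standard embeddings is standard, and that $l+r$ and $l-r$ multiply under composition.

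Assume $(*)$. For indices $i,j$ put
$$s=\alpha x_i/x_j',\qquad c=\beta y_i/y_j'\quad(c=0\text{ if }K=0).$$
Call a standard embedding $A_i\to A_j'$ *good* if $l+r=s$ and, in type $\mathbf A$, $l-r=c$. Define good embeddings in the other direction using $\alpha^{-1}$ and $\beta^{-1}$.

**Claim.** *For each $i$ and all large $j$ there is a good embedding $A_i\to A_j'$.*

By $(*)$,
$$\alpha x_i\in H',\qquad \beta y_i\in K',\qquad \alpha n_ix_i\in I',\qquad \frac{\beta y_i}{\alpha x_i}\in J'.$$
These four statements say that, for all large $j$,
$$s\in\mathbb Z,\qquad c\in\mathbb Z,\qquad sn_i\le n_j',\qquad 0\le c\le s.$$
This proves the claim in types $\mathbf O$ and $\mathbf S$. In type $\mathbf A$ we take $l=(s+c)/2$ and $r=(s-c)/2$, so we must check that $s\equiv c\pmod2$.

Both parities are eventually constant, since each value of $s$ or $c$ divides the next. Moreover,
$$s\text{ is eventually even}\iff\alpha x_i\in2H'\iff x_i\in2H\iff s_k\text{ is even for some }k\ge i.$$
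Likewise $c$ is eventually even if and only if $c_k$ is even for some $k\ge i$. (For symmetric $T$ both statements are true.) Since $s_k\equiv c_k\pmod 2$, the claim follows.

Now let $f:A_i\to A_j'$ be good. By the claim, with $T$ and $T'$ interchanged, there is a good $h:A_j'\to A_k$ for all large $k$. By (1), the composite $hf$ has
$$l+r=s_i\cdots s_{k-1},\qquad l-r=c_i\cdots c_{k-1}.$$
For symmetric $T$, both sides of the second equation vanish once $k$ is large. So $hf$ has the same signature as the inclusion $A_i\subset A_k$. After composing $h$ with a permutation, $hf$ is that inclusion.

Repeat this step in alternating directions, with increasing indices. The resulting maps assemble into mutually inverse isomorphisms between $A$ and $A'$ that preserve the involutions.

### 2.3 Necessity

Let $\kappa=2$ in type $\mathbf A$, and $\kappa=1$ otherwise. Then $K_0(A_i)=\mathbb Z^\kappa$. The class of an idempotent is its pair of ranks $(a,b)$, with $b=0$ if $\kappa=1$. The inclusion $A_i\subset A_{i+1}$ multiplies $a+b$ by $s_i$ and $a-b$ by $c_i$. By (1), the maps
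$$(a,b)\mapsto\big((a+b)x_i,\ (a-b)y_i\big)\tag{3}$$
define a homomorphism $K_0(A)\to\mathbb Q^2$. It is injective: the maps (3) are injective unless $T$ is symmetric, and then the kernel $\{(a,-a)\}$ dies at the next step with $c_k=0$.

Identify $K_0(A)$ with its image $L$, and let $D\subset L$ be the set of classes of idempotents of $A$. The points $(x_i,\pm y_i)\in D$ generate $L$. The involution acts on $D$ as the reflection $\rho=\operatorname{diag}(1,-1)$. From (3), the groups $H$ and $K$ are the two coordinate projections of $L$, and
$$\kappa I=\bigcup_{(x,y)\in D}[0,x],\qquad J=\bigcup_{(x,y)\in D\setminus\{0\}}[0,|y|/x].\tag{4}$$

An isomorphism $A\to A'$ induces an isomorphism $g:L\to L'$ with $gD=D'$, and $g$ extends linearly to the rational spans. The span of $L$ is the $x$-axis if $K=0$, and is $\mathbb Q^2$ otherwise. In the first case $K'=0$ too, and we extend $g$ to an invertible diagonal matrix. In the second case, if the isomorphism preserves the involutions, then $g$ commutes with $\rho$ and is again diagonal.

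Since $D$ and $D'$ lie in the half-plane $x\ge0$, we have $g=\operatorname{diag}(\alpha,\pm\beta)$ with $\alpha,\beta\in\mathbb Q_{>0}$. Taking projections and using (4) gives $(*)$. ∎

## 3. Proof of Theorem 2

By Theorem 1, $(*)$ implies $A(T)\cong A(T')$, and this implies $G(T)\cong G(T')$. Suppose now that $G(T)\cong G(T')$.

We first recover $L$ and $D$ from $G(T)$. Every positive homomorphism $\varepsilon:K_0(\hat A)\to\mathbb Z$ with $\varepsilon[1]=1$ kills $L$. Indeed, $L$ is generated by the elements $u=(x_i,\pm y_i)$ with $n_i\ge2$, and these satisfy $u\geq 0$ and $n_iu\le[1]$. If $A$ is unital, then $K_0(\hat A)=L$ and there is no such $\varepsilon$. Otherwise $K_0(\hat A)=L\oplus\mathbb Z[1]$ and there is exactly one, with kernel $L$. In both cases $D=\{u\in L:0\le u\le[1]\}$, as one sees at the finite levels.

So we again obtain $g\in GL_2(\mathbb Q)$ with $gL=L'$ and $gD=D'$. As in §2.3, $(*)$ follows if $g$ is diagonal, which we can arrange if $K=0$. Assume therefore that $K$ and $K'$ are nonzero.

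By (3), the convex hull of $D$ is the increasing union of the rhombi with vertices
$$0,\qquad n_i(x_i,\pm y_i),\qquad(2n_ix_i,0).$$
It generates the cone $C=\{0\}\cup\{(x,y):x>0,\ |y|/x\in J\}$, and $gC=C'$. The closure of $C$ is a half-plane exactly when $\sigma=0$, and $C$ is closed exactly when $T$ is one-sided. If $\sigma>0$, then $D$ is bounded exactly when $\delta>0$. Hence $T$ and $T'$ fall under the same one of the following cases.

**(a) $\sigma=0$.** Here $g$ preserves the half-plane $x\ge0$, so $g(x,y)=(\alpha x,\gamma x\pm\beta y)$ with $\alpha,\beta>0$. The first coordinate gives $H'=\alpha H$ and $I'=\alpha I$. By (3), $L$ meets the $y$-axis in $0\times2K$, so $K'=\beta K$. Finally $J=J'=[0,\infty)$.

**(b) $\sigma>0$ and $\delta>0$.** The closed convex hull of $D$ is a rhombus whose vertices adjacent to $0$ are $\delta^{-1}(1,\pm1/\sigma)$. The map $g$ sends this pair to the corresponding pair for $T'$. Taking their sum and difference shows that $g$ is diagonal.

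**(c) $T$ is sparse and one-sided.** Only (A2) remains to be proved. For large $i$ the points $(x_i,\pm y_i)$ lie on the two boundary lines of $C$. So $L$ meets each of these lines in a copy of $H$. Since $g$ maps boundary lines to boundary lines, $H\cong H'$, which is (A2).

**(d) $T$ is sparse and strongly non-symmetric.** The map $g$ matches the boundary rays of $C$ and $C'$. Replacing $g$ by $\rho g$ if necessary, we have
$$g(1,\pm1/\sigma)=(\lambda\pm\mu)(1,\pm1/\sigma'),\qquad\lambda>|\mu|.$$
Thus $g$ is the matrix (2). If $\mu=0$, it is diagonal.

If $\mu\ne0$, all entries of $g$ and $g^{-1}$ are nonzero rationals, and
$$\sigma^2=\frac{g_{12}g_{22}}{g_{11}g_{21}}\in\mathbb Q.$$
We have $2H\times2K\subset L\subset H\times K$, and likewise for $L'$. Hence the first row of $g$ carries $2H$ and $2K$ into $H'$, and the first column of $g^{-1}$ carries $2H'$ into $H$ and into $K$. So each of $H,K$ contains a nonzero multiple of the other, which means $\Pi_s\sim\Pi_c$. Then $T$ is exceptional, contrary to the hypothesis. ∎

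## 4. Proof of Theorem 3

### 4.1 The criterion

The two descriptions of $L$ agree. Indeed, for large $i$ write a point $(x,y)\in H\times K$ as $(mx_i,m'y_i)$. It lies in the image of (3) exactly when $m\equiv m'\pmod2$. Moreover $m$ is eventually even exactly when $x\in2H$, and $m'$ is eventually even exactly when $y\in2K$.

Necessity was proved in Section 3, where non-exceptionality was used only in the last sentence.

Conversely, let $g$ be a matrix (2) with $gL=L'$. Then $gC=C'$. Since $\delta=0$, the algebra $A$ is not unital, so $K_0(\hat A)=L\oplus\mathbb Z[1]$. Let $u=(x,y)\in L$ be represented by $(a,b)$ at level $i$. Then $u+m[1]$ is represented by
$$(a+mn_i,\ b+mn_i,\ m)\in\mathbb Z^3=K_0(A_i+F1).$$
Since $y_i\geq x_i$, we have $|a|,|b|\le(|x|+|y|)\delta_in_i=o(n_i)$. So $u+m[1]\ge0$ exactly when $m>0$, or $m=0$ and $u\in C$. Therefore $g\oplus\mathrm{id}$ is an isomorphism $G(T)\to G(T')$.

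We now make our only use of Elliott's theorem ([E]; see also [Go, Theorem 15.26]). It says that two unital $F$-algebras, each the union of an increasing sequence of finite-dimensional semisimple subalgebras, are isomorphic if their ordered $K_0$-groups with order unit are isomorphic. Thus $\hat A\cong\hat A'$. Since $A$ is the ideal of $\hat A$ generated by all commutators, $A(T)\cong A(T')$.

### 4.2 The counterexample

The group $U=\{2^a3^b:a,b\in\mathbb Z\}$ is dense in $\mathbb R_{>0}$. Given $\theta\in(0,1)$, choose $1=\theta_2>\theta_3>\cdots$ in $U$ converging to $\theta$. Take $n_1=1$ and $(l_1,r_1,z_1)=(6,0,0)$. For $i\ge2$, write $\theta_{i+1}/\theta_i=c_i/s_i$ with $c_i,s_i\in U\cap6\mathbb Z$, and put
$$l_i=\tfrac12(s_i+c_i),\qquad r_i=\tfrac12(s_i-c_i),\qquad z_i=s_in_i.$$
Then $\delta_{i+1}=\delta_i/2$ and $\sigma_i=\theta_i$ for $i\geq 2$. This sequence $T_\theta$ is sparse and strongly non-symmetric, with
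$$\sigma=\theta,\qquad\Pi_s=\Pi_c=2^\infty3^\infty,\qquad L=\mathbb Z[1/6]^2.$$

Let $T=T_{5/6}$ and $T'=T_{1/5}$. With $\lambda=6$ and $\mu=18/5$, the matrix (2) is
$$g=\begin{pmatrix}6&3\\18&25\end{pmatrix}.$$
One can check directly that it matches the boundary rays: $g(5,6)=48\,(1,5)$ and $g(5,-6)=12\,(1,-5)$. Its determinant $96$ is a unit of $\mathbb Z[1/6]$, so $gL=L'$. Hence $A(T)\cong A(T')$ and $G(T)\cong G(T')$.

However, (B3) would require both $\alpha$ and $\alpha\sigma/\sigma'=25\alpha/6$ to lie in $U$, which is impossible. ∎

By Theorem 1, these two algebras are not isomorphic as algebras with involution. So the example also refutes [B, Theorem 3.4], which says that the involution can be ignored. The proof given there assigns a signature to homomorphisms that need not preserve the involution. The multiplicity matrix of such a homomorphism need not have the form $\left(\begin{smallmatrix}l&r\\r&l\end{smallmatrix}\right)$.

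## 5. Algebras of different types

The following is [B, Theorem 5.2] in our notation. Here $K=0$ means that $T$ is symmetric if $X=\mathbf A$, and $H=2H$ means that $2^\infty$ divides $\Pi_s$.

**Theorem 4.** *Let $X\ne X'$. Then $A(T,X)\cong A(T',X')$ if and only if $\operatorname{char}F\ne2$, $K=K'=0$, $H=2H$, and $(*)$ holds.*

*Characteristic 2.* Call an element of the form $u+u^*$ a *trace*. As in finite dimensions [KMRT, §2], traces separate the three types.

- In type $\mathbf A$, every self-adjoint element $(M,M^t)=(M,0)+(M,0)^*$ is a trace.
- In type $\mathbf S$, we have $1_{A_i}=f+f^*$ with $f=\operatorname{diag}(1,0,1,0,\dots)$. So every self-adjoint idempotent $e=efe+(efe)^*$ is a trace. The self-adjoint matrix unit $E_{12}$ is not, since at every level the upper left $2\times2$ block of a trace is scalar.
- In type $\mathbf O$, the self-adjoint idempotent $E_{11}$ is not a trace, since traces have zero diagonal.

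*Necessity of the other conditions.* One of the two types is not $\mathbf A$. So §2.3 gives $K=K'=0$, $H'=\alpha H$ and $\kappa'I'=\alpha\kappa I$. It suffices to show that $H=2H$, since we may then replace $\alpha$ by $\alpha\kappa/\kappa'$.

If one type is $\mathbf A$, its sequence is symmetric and so has infinitely many even $s_i$. This gives $H=2H$. Otherwise we may take $(X,X')=(\mathbf O,\mathbf S)$. Then $E_{11}\in A_i$ is sent to a self-adjoint idempotent, whose image is a nondegenerate symplectic space and so has even dimension. Thus $\alpha x_i\in2H'=2\alpha H$ for all $i$, and again $H=2H$.

*Sufficiency.* Every chain of algebras of type $\mathbf A$ is canonical in suitable coordinates. Indeed, an involution-preserving map into $M_n\oplus M_n$ is determined by its first component. That component becomes block diagonal after an automorphism of $M_n$, which extends to an involution-preserving automorphism of $M_n\oplus M_n$. Swapping the summands if necessary gives $l\ge r$.

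Now let $X\in\{\mathbf O,\mathbf S\}$, $H=2H$ and $\operatorname{char}F\ne2$. Following [B], we interpolate algebras of type $\mathbf A$. For each of the infinitely many $i$ with $l_i$ even, the space $F^{l_i}$ with its standard form is the sum of two totally isotropic subspaces. Let $f,f^t$ be the two projections. Then
$$A_i\subset B_i:=A_i\otimes(Ff\oplus Ff^t)\subset A_i\otimes M_{l_i}(F)\subset A_{i+1},$$
and $B_i$ has type $\mathbf A$ and degree $n_i$. Both projections have rank $l_i/2$, so $B_i\subset B_k$ has $l=r=x_i/(2x_k)$.

Hence $A(T,X)\cong A(T'',\mathbf A)$, where $T''$ is symmetric and has the same $H,I$ up to a common factor. Apply this to whichever of the two algebras are not of type $\mathbf A$, and use Theorem 1. ∎

## Appendix. Reduction to triple sequences

Let $A$ be locally involution simple of countably infinite dimension. It is then the union of a chain of finite-dimensional involution simple algebras, which we may take to be of one type. We use the standard facts that types $\mathbf O$ and $\mathbf S$ are adjoint to nondegenerate symmetric non-alternating forms and alternating forms respectively [KMRT, Chapter I]. Such forms have orthonormal and symplectic bases respectively.

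Theorem 3.2 of [B] asserts that $A$ is always some $A(T,X)$. In characteristic 2 one family must be added. Let $T$ have all $r_i=0$ and all $z_i$ even, with $z_i>0$ infinitely often. Put $V_1=F^{n_1}$ with its standard form, and $V_{i+1}=V_i^{\perp l_i}\perp Z_i$, where $Z_i$ is nondegenerate and *alternating* of dimension $z_i$. Set $A^\flat(T)=\bigcup\operatorname{End}V_i$.

**Proposition.** *Either $A$ is some $A(T,X)$, or $\operatorname{char}F=2$ and $A$ is some $A^\flat(T)$, but not both. Moreover, $A^\flat(T)\cong A^\flat(T')$ if and only if (A1)–(A3) hold and $n_i\equiv n_i'\pmod2$ for large $i$.*

*Proof.* Chains of type $\mathbf A$ were treated in Section 5. For a chain $\operatorname{End}V_i$ of type $\mathbf O$ or $\mathbf S$, we have $V_{i+1}=(V_i\otimes U_i)\perp Z_i$, where $\operatorname{End}V_i$ kills $Z_i$. Forms on $V_i$ compatible with the involution are proportional. So the form on $V_i\otimes U_i$ is the product of the form on $V_i$ and a nondegenerate symmetric form on $U_i$.

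If infinitely many $U_i$ are alternating, we interpolate algebras of type $\mathbf A$ as in Section 5. Otherwise we may assume that every $U_i$ has an orthonormal basis. The embedding is then canonical in suitable bases, unless $\operatorname{char}F=2$, the type is $\mathbf O$, and $Z_i\neq0$ is alternating. If infinitely many $Z_i$ are non-alternating, pass to a subchain in which all are. If almost all $Z_i$ vanish, discard the initial terms. The remaining case is $A^\flat(T)$.

In characteristic 2, a self-adjoint idempotent is a trace exactly when its image is alternating. Hence in $A^\flat(T)$ the identity of $\operatorname{End}V_1$ is not a trace, which excludes types $\mathbf A$ and $\mathbf S$. Every self-adjoint idempotent orthogonal to it is a trace. This excludes type $\mathbf O$, because $A^\flat(T)$ is not unital, and in a non-unital $A(T',\mathbf O)$ every element is orthogonal to some diagonal matrix unit.

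Suppose that $A^\flat(T)\cong A^\flat(T')$. Conditions (A1)–(A3) follow from §2.3. The $n_i$ are either all odd or eventually even. They are all odd exactly when there is a self-adjoint idempotent $e$ with $[e]\notin2L$ such that every self-adjoint idempotent orthogonal to $e$ is a trace. In one direction, take the identity of $\operatorname{End}V_1$. In the other, for large $i$, $e$ has odd rank on $V_i$ and its complement has even rank. So the eventual parity of $n_i$ is an invariant.

Conversely, repeat §2.2, calling an embedding standard if it comes from an isometry $V'\cong V^{\perp l}\perp Z$ with $Z$ alternating. These embeddings are closed under composition, and two with the same $l$ differ by an isometry of $V'$. The Claim now also requires $n_j'-sn_i$ to be even. The parity computation there gives $s\equiv s_i\cdots s_{k-1}\pmod 2$ for large $j,k$. Hence $sn_i\equiv n_k\equiv n_j'\pmod2$, as required. ∎
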